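# Minimal covariant observables for pure states: existence and nonexistence in infinitely many dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmeli, Heinosaari and Toigo asked whether an observable that identifies all pure states with the least possible number of outcomes can be covariant under a finite group. They found such observables in dimension 3 and excluded them in a finite list of dimensions. We prove that each answer occurs infinitely often. In every dimension $d$ we construct a covariant rank-1 observable with $4d-4$ outcomes that identifies all pure states. It is minimal whenever $d=2^k+1$. For $d=2^k+2$, $k\ge1$, the minimal number of outcomes is $4d-6$, and a topological obstruction shows that no covariant observable based on a group attains it. For $d=4$ and infinitely many other dimensions of this form, we exclude all homogeneous spaces of all finite groups.

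## I. Introduction

An observable is *pure-state informationally complete* (PIC) if different pure states always give different outcome distributions. We write $m(d)$ for the least number of outcomes of a PIC observable in dimension $d$, and call an observable attaining it *minimal*. Heinosaari, Mazzarella and Wolf [2] proved that
$$4d-2-2\alpha(d-1)\le m(d)\le 4d-4, \tag{1}$$
where $\alpha(j)$ is the number of ones in the binary expansion of $j$.

Carmeli, Heinosaari and Toigo [1] asked whether a minimal PIC observable can be *covariant*, that is, generated from one operator by a finite group. Apart from the qubit case, they obtained a positive answer for $d=3$. They also proved that a covariant PIC observable cannot have a prime number of outcomes, and used this to exclude fifteen dimensions, beginning with $d=7$. Neither argument is known to cover infinitely many dimensions.

Much of the later work is phrased in terms of phase retrieval. Explicit families of $4d-4$ vectors that identify all pure states were found in [3,4], and generic families of this size also do so [5]. General selfadjoint operators were treated in [6]. In dimension 4, the least number of rank-1 operators is 11 [7,8]. These results do not provide covariance. Group orbits that identify all pure states were obtained in [9–11] from irreducible representations, and hence from groups with at least $d^2$ elements. The orbits of linear size considered in [12] are meant to recover generic vectors only. To our knowledge, the question of [1] has not been answered in any further dimension.

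We prove the following results.

- Every dimension $d\ge2$ admits an explicit covariant rank-1 PIC observable with $4d-4$ outcomes (Proposition 4). It is minimal for all $d=2^k+1$.
- For all $d=2^k+2$ with $k\ge1$, no minimal PIC observable is covariant on a quotient $G/H$ with $H$ of odd order (Corollary 2). This includes all observables based on $G$ itself.
- For $d=4$, and for $d=2^{4s-1}+2$ with $s$ any sufficiently large prime, no minimal PIC observable is covariant on any $G/H$ (Propositions 7 and 8).

In the negative cases $m(d)$ is even, so the prime number criterion does not apply. Our obstruction is the sign of a permutation: a symmetry that permutes the outcomes oddly raises the lower bound in (1) by two.

Sections II and III collect the facts we need about PIC observables and covariance. Section IV contains the construction and the obstruction. In Section V we apply them to minimal observables, and Section VI describes what remains open.

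## II. Pure-state informational completeness

Let $\mathcal H$ be a complex Hilbert space of dimension $d\ge2$, and put $D=d-1$. An observable is a family of positive operators $\mathsf M(x)$, indexed by a finite set $\Omega$ and summing to the identity. We write $n=\#\Omega$ and define
$$\mathcal E:\mathcal L(\mathcal H)\to\mathbb C^\Omega,\qquad \mathcal E(T)(x)=\operatorname{tr}[T\mathsf M(x)].$$
Thus $\mathsf M$ is PIC when $\mathcal E$ is injective on pure states. Besides (1), we use two facts from [2].

**Proposition 1.** *(a) An observable is PIC if and only if $\ker\mathcal E$ contains no nonzero selfadjoint operator of rank at most 2.*

*(b) A subspace $\mathcal S\subseteq\mathcal L(\mathcal H)$ that contains the identity and is closed under adjoints is spanned by an observable with $\dim\mathcal S$ outcomes.*

By (b), the operators of a minimal PIC observable are linearly independent.

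We need the exact value of $m(2^k+2)$. The table in the preprint of [1] gives $4d-6$ for $d=4,6,10$, but the bounds in the final version of [2] also allow $4d-5$; see the discussion of $d=4$ in [8]. We therefore include a proof. It uses quaternionic multiplication as in Milgram's immersions [13], and the triangular recovery of James [14]; see also [2,6]. We add terms that produce a positive definite operator.

**Proposition 2.** *If $d\ge4$ is even, then $m(d)\le4d-6$. Equality holds for $d=2^k+2$, $k\geq 1$.*

*Proof.* For $u,u'\in\mathbb C^2$, use the Pauli matrices to define
$$h(u)=\big(\langle u|\sigma_ju\rangle\big)_{j=1}^3,\qquad B(u,u')=\Big(\operatorname{Re}\langle u|u'\rangle,\ \big(\operatorname{Im}\langle u|\sigma_ju'\rangle\big)_{j=1}^3\Big).$$
The vector $h(u)$ has length $\|u\|^2$ and determines $u$ up to a phase. If $u\ne0$, then $u,i\sigma_1u,i\sigma_2u,i\sigma_3u$ is a real orthogonal basis, so $u$ and $B(u,u')$ determine $u'$.

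Write $d=2\ell$ and $\psi=(u_0,\dots,u_{\ell-1})$ with $u_a\in\mathbb C^2$. For a constant $C>0$ and $1\le j\le2\ell-3$, put
$$y_j=z_j+\sum_{a<b,\ a+b=j}B(u_a,u_b).$$
Here $z_{2a}=(C\|u_a\|^2,h(u_a))$, $z_1=(C\|u_0\|^2+C\|u_{\ell-1}\|^2,0,0,0)$, and the other $z_j$ are zero. The components of $h(u_0)$, $h(u_{\ell-1})$ and the $y_j$ are $4d-6$ Hermitian forms in $\psi$.

Their values determine $z_1$, and hence the list
$$h(u_0),\ y_1-z_1,\ y_2,\ \dots,\ y_{2\ell-3},\ h(u_{\ell-1}),$$
whose positions we number from $0$. If $u_a$ is the first nonzero block of $\psi$, the first nonzero entry is in position $2a$. It determines $u_a$ up to a phase, which we fix. For $b>a$, the entry in position $a+b$ is $B(u_a,u_b)$ plus terms depending only on $u_{a+1},\dots,u_{b-1}$. All the $u_b$ are therefore determined recursively.

The first components of the $y_j$ add up to $C\|\psi\|^2$ plus a form independent of $C$. For large $C$, the span $\mathcal S$ of the corresponding $4d-6$ operators thus contains a positive definite operator $A$. The space $A^{-1/2}\mathcal SA^{-1/2}$ contains the identity and still determines vectors up to a phase. Proposition 1(b) gives the upper bound. The equality follows from (1), since $\alpha(2^k+1)=2$. ∎

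## III. Covariance

### A. Covariant observables

All groups are finite. Let $G$ act transitively on $\Omega$, so that $\Omega=G/H$, and let $U$ be a projective unitary representation of $G$ on $\mathcal H$. We use the same notion of covariance as [1].

**Definition 1.** An observable $\mathsf M$ on $\Omega$ is *$U$-covariant* if $U(g)\mathsf M(x)U(g)^*=\mathsf M(gx)$ for all $g\in G$ and $x\in\Omega$.

In this case $\mathcal E$ intertwines conjugation by $U$ with the permutation representation on $\mathbb C^\Omega$.

Suppose that $\mathsf M$ is also PIC. An element that fixes all outcomes then fixes all pure states, so it is represented by a scalar. After factoring out these elements, we may regard $G$ as a group of permutations of $\Omega$, and we always do so. If $\mathsf M$ is minimal, its operators are distinct, and $U(g)$ is then a scalar only for $g=1$.

The restriction of $U$ to a subgroup $Q$ can be rescaled to an ordinary representation if $Q$ is cyclic. The same holds if $\#Q$ is prime to $d$, because the order of the multiplier class divides both $\#Q$ and $d$.

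### B. The embedding of pure states

The pure states form the manifold $\mathbb P=\mathbb{CP}^{D}$, whose tangent vectors are selfadjoint operators of rank at most 2. By Proposition 1(a), a PIC observable embeds $\mathbb P$ smoothly in $\mathbb R^\Omega$, as observed in [2]. If the observable is covariant, subtracting the uniform distribution gives a $G$-equivariant embedding
$$\mathbb P\hookrightarrow V=\Big\{f\in\mathbb R^\Omega:\sum_xf(x)=0\Big\}. \tag{2}$$

We write $L$ for the dual of the tautological line bundle on $\mathbb P$, and $\xi=c_1(L)$. Recall that $T\mathbb P\oplus\mathbb C\cong L^{\oplus d}$.

The next result restricts the representations of abelian subgroups. Characters are written additively.

**Proposition 3.** *Let $\mathsf M$ be a $U$-covariant PIC observable, and let $Q\subseteq G$ be an abelian subgroup on which $U$ is an ordinary representation. Denote by $\kappa(\chi)$ and $\mu(\chi)$ the multiplicities of $\chi\in\widehat Q$ in $\mathcal H$ and in $\mathbb C^\Omega$. If $\kappa(a)>0$, then for all $\chi$*
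$$\mu(\chi)\ge\kappa(a+\chi)+\kappa(a-\chi)-\delta_{\chi,0}. \tag{3}$$

*Proof.* Let $\psi$ be an eigenvector with character $a$. The operators $|\varphi\rangle\langle\psi|+|\psi\rangle\langle\varphi'|$ form a $Q$-invariant space, in which the multiplicity of $\chi$ is the right-hand side of (3). They all have rank at most 2. Both this space and $\ker\mathcal E$ are closed under adjoints, so $\mathcal E$ is injective on it by Proposition 1(a). ∎

## IV. Existence of covariant PIC observables

### A. A construction in every dimension

Fix an orthonormal basis $e_0,\dots,e_D$ and define
$$Re_a=e^{i\pi a/D}e_a,\qquad Je_a=e_{D-a}.$$
The operators $R^{2D}$ and $J^2$ are the identity, and $JRJ=-R^{-1}$. Hence the operators $R^lJ^\epsilon$, with $l\in\mathbb Z_{2D}$ and $\epsilon\in\{0,1\}$, form a projective representation $U$ of the dihedral group of order $4D$. Put
$$v=\frac{1}{\sqrt{2(d^2-1)}}\big(e^{i\pi/4},\sqrt2,\sqrt3,\dots,\sqrt d\,\big).$$

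**Proposition 4.** *For every $d\ge2$, the operators $\mathsf M(g)=U(g)|v\rangle\langle v|U(g)^*$ form a covariant rank-1 PIC observable with $4d-4$ outcomes.*

The proof bounds the rank of a matrix by looking at its outermost nonzero diagonal, an idea used in [15] and [2].

*Proof.* Let $w=Jv$. Summing over conjugations by the powers of $R$ removes all off-diagonal entries. Since $|v_a|^2+|w_a|^2=1/(2D)$, the operators sum to the identity. Covariance holds by construction.

Let $T\in\ker\mathcal E$ be selfadjoint of rank at most 2. For $u\in\{v,w\}$ and all $l\in\mathbb Z_{2D}$,
$$0=\langle R^lu|TR^lu\rangle=\sum_{j=-D}^{D}e^{i\pi lj/D}\,t_j(u),\qquad t_j(u)=\sum_a\overline{u_a}\,T_{a,a+j}\,u_{a+j}.$$
Only the frequencies $D$ and $-D$ coincide modulo $2D$. Therefore $t_j(u)=0$ for $|j|<D$, and $\operatorname{Re}t_D(u)=0$. For $u=v$ and $u=w$, the last condition reads $\operatorname{Re}(e^{\mp i\pi/4}T_{0D})=0$. Hence $T_{0D}=0$.

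Suppose that $T\neq0$, and let $j$ be the largest integer for which some $T_{a,a+j}$ is nonzero. Then $0\le j<D$. Three nonzero entries on this diagonal would be the diagonal of an invertible triangular $3\times3$ submatrix. So one or two of the numbers $y_a=\overline{v_a}T_{a,a+j}v_{a+j}$ are nonzero, and they satisfy
$$\sum_ay_a=0,\qquad\sum_a\rho_ay_a=0,\qquad\rho_a=\frac{\overline{w_a}\,w_{a+j}}{\overline{v_a}\,v_{a+j}}.$$
The ratio $|w_a/v_a|^2=(d-a)/(a+1)$ is strictly decreasing in $a$, so the $\rho_a$ are distinct. The two equations then force all $y_a$ to vanish, a contradiction. Proposition 1(a) completes the proof. ∎

**Remark 1.** For odd $d$, define $J'e_a=e_{D-a}$ for even $a$ and $J'e_a=ie_{D-a}$ for odd $a$. Then $J'^2=R^D$, and the same proof applies to the dicyclic group of order $4D$. Thus both groups used in [1] for $d=3$, the dihedral and the quaternionic one, belong to infinite families.

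### B. An obstruction from odd permutations

The lower bound in (1) rests on the integrality method of Atiyah and Hirzebruch [16] and Mayer [17], which uses the spinor bundle of the normal bundle. We show that an odd permutation makes the $K$-theory class of this bundle divisible by two.

**Proposition 5.** *Let $d$ and $n$ be even, and let $\mathsf M$ be a covariant PIC observable with $n$ outcomes. If $G$ contains an odd permutation, then*
$$n\ge4d-2\alpha(d-1).$$

*Proof.* Let $g$ be an odd permutation in $G$. Passing to an odd power, we may assume that its order is $2^e$. Rescale $U(g)$ so that $U(g)^{2^e}$ is the identity.

(i) *The spinor bundle.* Let $\nu$ be the normal bundle of (2). Its rank is odd, say $n-1-2D=2\ell+1$. The element $g$ reverses the orientation of $V$ and preserves that of $\mathbb P$, so it reverses the orientation of $\nu$. Let $\gamma$ be the action of $g$ on $\nu$ followed by multiplication by $-1$ in the fibres. Then $\gamma$ preserves orientation.

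As $d$ is even, $w_2(\nu)=0$. Since $\mathbb P$ is simply connected, $\nu$ has a unique spin structure, and $\gamma$ lifts to an automorphism $z$ of it. The cyclic group $Z=\langle z\rangle$ has order $2^e$ or $2^{e+1}$, and we let it act on $\mathcal H$ through $U(g)$. The complex spinor bundle $\Sigma$ of $\nu$, of rank $2^\ell$, is then $Z$-equivariant.

By the projective bundle theorem [18], $K_Z(\mathbb P)$ is a free module over the character ring of $Z$, with basis $1,L,\dots,L^D$. Write
$$[\Sigma]=\sum_{j=0}^Da_jL^j,$$
where the $a_j$ are virtual characters of $Z$.

(ii) *Divisibility by two.* Each eigenspace $\mathcal H_\lambda$ of $U(g)$ gives a component $F=\mathbb P(\mathcal H_\lambda)$ of the fixed set of $g$. For a $Z$-bundle $E$ on $F$, put
$$\operatorname{ch}_zE=\sum_\zeta\zeta\operatorname{ch}E_\zeta\in H^*(F;\mathbb C),$$
where the $E_\zeta$ are the eigenbundles of $z$. This map is additive and multiplicative, and $\operatorname{ch}_z(L|_F)=\lambda^{-1}e^\xi$. The character formula for the spin representation and the splitting principle give
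$$\operatorname{ch}_z(\Sigma|_F)=\pm\prod_{j=1}^{\ell}2\cosh\frac{y_j+i\theta_j}{2}. \tag{4}$$
Here the $\theta_j$ are the rotation angles of $\gamma$ on $\nu|_F$, and the $y_j$ are the corresponding formal roots.

Let $\nu_0$ be the $(-1)$-eigenbundle of $\gamma$ on $F$. Its rank is even because $\gamma$ preserves orientation. Its roots have $\theta_j=\pi$ and contribute the factors $2i\sinh(y_j/2)$ to (4). Hence (4) is a multiple of the Euler class of $\nu_0$.

On the other hand, $\nu_0$ is the part of $\nu|_F$ fixed by $g$, so it is the normal bundle of $F$ in the fixed subspace $V^g$. This subspace is nonzero, since $g$ fixes at least two pure states. As $F$ is compact, $\nu_0$ has positive rank. The normal Euler class of a closed oriented manifold embedded in Euclidean space vanishes [19, §11]. Thus (4) is zero.

It follows that the polynomial $f(t)=\sum_ja_j(z)t^j$ satisfies
$$f(\lambda^{-1}e^\xi)\equiv0\pmod{\xi^{\dim\mathcal H_\lambda}}$$
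for every $\lambda$. So $f$ has $d$ roots counted with multiplicity, while its degree is at most $d-1$. Therefore $a_j(z)=0$ for all $j$.

Now $a_j(z)$ is an integer polynomial evaluated at a primitive root of unity of order $\#Z$, and $a_j(1)$ is the same polynomial evaluated at 1. This polynomial is divisible by the cyclotomic polynomial $t^{\#Z/2}+1$, so $a_j(1)$ is even. Forgetting the action, we conclude that $[\Sigma]$ is divisible by 2 in
$$K(\mathbb P)=\mathbb Z[X]/(X^d),\qquad X=L-1.$$

(iii) *The bound.* The real bundle $\nu\oplus L^{\oplus d}$ is trivial. Hence $\operatorname{ch}\Sigma=2^\ell\cosh(\xi/2)^{-d}$, which means that
$$[\Sigma]=2^{\ell+d}L^{d/2}(2+X)^{-d}$$
in $K(\mathbb P)\otimes\mathbb Q$. By (ii), the coefficient of $X^D$ in $\frac12L^{-d/2}[\Sigma]$ is an integer. It equals
$$(-1)^D\,2^{\ell-1-D}\binom{2D}{D}.$$
The exponent of 2 in $\binom{2D}{D}$ is $\alpha(D)$. Thus $\ell\ge D+1-\alpha(D)$, and $n=2\ell+2D+2\ge4d-2\alpha(D)$. ∎

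## V. Existence of minimal covariant PIC observables

### A. Dimensions $2^k+1$

Comparing Proposition 4 with (1) gives the positive result.

**Corollary 1.** *For every $k\ge0$, there is a minimal PIC observable in dimension $2^k+1$ that is covariant and consists of rank-1 operators. In any dimension, covariance costs at most $2\alpha(d-1)-2$ outcomes beyond $m(d)$.*

### B. Dimensions $2^k+2$

One dimension higher, the possible symmetries are severely restricted.

**Proposition 6.** *Let $d=2^k+2$ with $k\ge1$, and let $\mathsf M$ be a minimal covariant PIC observable. Then every element of $G$ is an even permutation, and every involution in $G$ fixes exactly two outcomes.*

*Proof.* Proposition 2 gives $n=4d-6$. An odd permutation would force $n\ge4d-4$ by Proposition 5.

Let $g$ be an involution consisting of $\tau$ transpositions. Rescale $U(g)$ so that its eigenvalues are $\pm1$, with eigenspaces $\mathcal H_\pm$ of dimensions $a\ge b\ge1$. Over $\mathbb P(\mathcal H_+)$, the $(-1)$-eigenbundle of $g$ in $T\mathbb P$ is $L^{\oplus b}$. By (2), it embeds in the trivial real bundle of rank $\tau$.

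The complementary bundle has rank $\tau-2b$ and total Stiefel–Whitney class $(1+\xi)^{-b}$. Modulo 2, the coefficient of $\xi^{a-2}$ in this class is
$$\binom{d-3}{a-2}=\binom{2^k-1}{a-2}\equiv1.$$
Hence $\tau-2b\ge2(a-2)$, that is, $\tau\ge2d-4$. Since $\tau$ is even and $\tau\le n/2=2d-3$, we obtain $\tau=2d-4$. Exactly two outcomes are fixed. ∎

A transitive group of even degree contains an involution. By Proposition 6, the stabilizer of an outcome must therefore have even order.

**Corollary 2.** *Let $d=2^k+2$ with $k\ge1$. If $\#H$ is odd, no covariant observable on $G/H$ is a minimal PIC observable. In particular, this holds for $\Omega=G$.*

We next remove the assumption on $H$ for infinitely many $k$.

### C. Dimension 4

**Proposition 7.** *There is no minimal covariant PIC observable in dimension 4. The least number of outcomes of a covariant PIC observable in this dimension is 12.*

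*Proof.* Suppose that $n=m(4)=10$. A Sylow 5-subgroup $P$ of $G\subseteq S_{10}$ is abelian and has two orbits of length 5. By (3) with $\mu(0)=2$, its eigenspaces in $\mathcal H$ are one-dimensional. The four corresponding pure states have distributions that are constant on each orbit.

Consider the elements of the normalizer $N_G(P)$ that preserve both orbits. They fix these four distributions, and hence the four states. They are thus represented by diagonal matrices and form an abelian group. An abelian permutation group with two orbits of length 5 is a 5-group, so this group is $P$.

If $N_G(P)\neq P$, some involution exchanges the two orbits, contrary to Proposition 6. Hence $N_G(P)=P$, and Burnside's transfer theorem gives a normal subgroup $K$ of order prime to 5 with $G=KP$. The orbits of $K$ are five pairs. By Proposition 6, each nonidentity element of $K$ flips exactly four of them. Multiplying such an element by a conjugate that fixes a different pair, we get an element that flips exactly two pairs. This is a contradiction.

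Eleven outcomes are excluded by the prime number criterion of [1], and twelve are attained in Proposition 4. ∎

### D. Dimensions $2^{4s-1}+2$

**Proposition 8.** *For every sufficiently large prime $s$, there is no minimal covariant PIC observable in dimension $d=2^{4s-1}+2$.*

Besides elementary group theory, the proof uses five published results.

1. **Roth [20].** For large $N$, every subset of $\{0,\dots,N-1\}$ with more than $N/4$ elements contains a three-term arithmetic progression.
2. **Ruzsa [21].** If a subset $A$ of an abelian group of exponent $r$ satisfies $\#(A-A)\le C\,\#A$, then it lies in a coset of a subgroup of order at most $C^2r^{C^4}\#A$.
3. **Gorenstein–Walter [22].** Let $G$ have dihedral Sylow 2-subgroups, the four-group included, and let $O$ be its largest normal subgroup of odd order. Then $G/O$ is a 2-group or has a normal subgroup isomorphic to $A_7$ or to $\mathrm{PSL}_2(q)$ with $q$ odd.
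4. **Dickson [23, II.8].** For odd $q$, a proper subgroup of $\mathrm{PSL}_2(q)$ lies in a Borel subgroup of order $q(q-1)/2$ or in a dihedral subgroup of order $q\pm1$, or else it is $A_4$, $S_4$, $A_5$, or $\mathrm{PSL}_2$ or $\mathrm{PGL}_2$ over a proper subfield. Its index is at least $q$ unless $q=9$.
5. **Feit–Tits [24] and Landazuri–Seitz [25].** If a subgroup of $\mathrm{GL}_e(\mathbb F_r)$, with $r$ prime, has a nonabelian simple quotient $S$, then $S$ has a nontrivial projective representation of degree at most $e$ in characteristic $r$ or 2. For $S=\mathrm{PSL}_2(q)$ with $q>9$ odd and $r\nmid q$, this forces $e\ge(q-1)/2$.

Suppose that a minimal covariant PIC observable exists, so that
$$n=4d-6=2(16^s+1).$$
The order of 2 modulo a prime divisor of $16^s+1$ is $8$ or $8s$. For $s>17$ this gives the following fact.

> $(*)$ The odd prime divisors of $n$ are 17, which divides $n$ exactly once, and primes congruent to 1 modulo $8s$.

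In particular, no odd prime divides both $n$ and $d$. We reach a contradiction in five steps.

#### • The Sylow 2-subgroups are dihedral

Let $\Gamma$ be a Sylow 2-subgroup of $G$. It fixes no outcome, because $n$ is even. The two fixed points of a central involution $z\in\Gamma$ therefore form a $\Gamma$-orbit. Let $\Gamma_0$ be the subgroup of index 2 that fixes both, and let $\Omega'$ be the set of the remaining $n-2$ outcomes. By Proposition 6, $\Gamma_0$ acts freely on $\Omega'$. Note that $n-2$ is a power of 2.

We claim that if $\Gamma$ is not dihedral, some $g\in\Gamma$ acts on $\Omega'$ as a single cycle.

If $\Gamma\setminus\Gamma_0$ contains no involution, then $\Gamma$ acts freely on $\Omega'$. Any $g\in\Gamma\setminus\Gamma_0$ is an even permutation, so it has an odd number of cycles on $\Omega'$. This number divides $n-2$, and hence equals 1.

Otherwise let $u\in\Gamma\setminus\Gamma_0$ be an involution. Its centralizer in $\Gamma_0$ acts freely on its two fixed points, so its centralizer in $\Gamma$ is $\langle u,z\rangle$. A 2-group with such an involution is dihedral or semidihedral [23, III.14.23 and III.11.9].

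In the semidihedral case all noncentral involutions are conjugate to $u$, and $z$ exchanges the fixed points of $u$. Thus $\Omega'$ consists of one orbit of length $\#\Gamma/2$ and some regular orbits. Since $n-2$ is a power of 2, there are no regular orbits. The cyclic subgroup of order $\#\Gamma/2$ has $z$ as its only involution, so it acts freely, and hence transitively, on $\Omega'$. This proves the claim.

Such an element $g$, being even, has cycle lengths $n-2$ and $2$. For $Q=\langle g\rangle$ we have $\mu(0)=2$, and $\mu(\chi)=1$ whenever $2\chi\ne0$. By (3), the characters in $\mathcal H$ form a set of $d>(n-2)/4$ distinct elements of $\mathbb Z_{n-2}$, with no progression $a-\chi,a,a+\chi$ where $2\chi\neq0$. This contradicts Roth's theorem.

#### • The group has a transitive section $\mathrm{PSL}_2(q)$ with $q$ large

First, $G$ cannot preserve a partition of $\Omega$ into two halves. Indeed, $\Gamma$ is generated by involutions, and each of them has a fixed point. So $\Gamma$ would preserve both halves, and it would fix an outcome because $n/2$ is odd.

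Let $O$ be as in the Gorenstein–Walter theorem. Its orbits have a common odd length $b$ and form a set $\overline\Omega$ of even size $\bar n=n/b$. By the previous paragraph $\bar n\ne2$, so $G/O$ is not a 2-group. Let $S$ be the normal subgroup of $G/O$ given by the theorem.

An involution of $G$ has an odd number of fixed points in each $O$-orbit that it preserves. Involutions of $S$ lift to involutions of $G$, so each fixes exactly two points of $\overline\Omega$. They form a single conjugacy class in $S$, and $G$ permutes the $S$-orbits transitively. Each $S$-orbit thus contains the same number of fixed points of a given involution, so there are at most two orbits. Two are impossible, and $S$ is transitive on $\overline\Omega$.

We also have $\bar n\neq34$. Otherwise Dickson's bound would force $S=\mathrm{PSL}_2(17)$, which has no subgroup of order 72. By $(*)$, the order of $S$ therefore has a prime divisor greater than $8s$. Hence
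$$S=\mathrm{PSL}_2(q),\qquad q=p^f\ge8s,$$
with $p$ an odd prime.

Let $\varepsilon=\pm1$ satisfy $q\equiv\varepsilon\pmod4$. The centralizer in $S$ of an involution is dihedral of order $q-\varepsilon$, and it permutes the two fixed points. It contains a Sylow 2-subgroup of $S$, so it fixes neither. The stabilizer $K$ of one of these points thus contains a subgroup of order $(q-\varepsilon)/2$, and a cyclic subgroup of order $(q-\varepsilon)/4$.

For large $q$, this cyclic subgroup rules out $A_4$, $S_4$, $A_5$ and the subfield groups. Dickson's list leaves two cases.

- If $K$ lies in a Borel subgroup, then $\varepsilon=1$ and $\bar n$ is $q+1$ times a power of $p$.
- If $K$ lies in a dihedral subgroup, then $\#K=(q-\varepsilon)/2$, since its index is even. So $\bar n=q(q+\varepsilon)$. Now $(*)$ gives $p\equiv1\pmod4$, and again $\varepsilon=1$.

In both cases
$$\bar n=p^j(q+1)\quad\text{for some }j\ge0. \tag{5}$$

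#### • Elementary abelian subgroups have small rank

Let $r$ be an odd prime dividing $n$, and let $Q\subseteq G$ be elementary abelian of order $r^\rho$. We claim that
$$\rho\le c+\log_rd,\qquad c=16^4+6. \tag{6}$$

With the notation of Proposition 3, put $A_j=\{\chi:\kappa(\chi)\ge j\}$ and $A=A_1$. By (3),
$$\sum_{j\ge1}\#(A_j-A)=\sum_\chi\max_{a\in A}\kappa(a+\chi)\le n<4d=4\sum_{j\ge1}\#A_j.$$
So some nonempty $B=A_j$ satisfies $\#(B-A)<4\,\#B$. The Ruzsa triangle inequality gives
$$\#(A-A)\le\frac{(\#(B-A))^2}{\#B}<16\,\#A.$$
No nonidentity element of $Q$ is represented by a scalar, so $A-A$ generates $\widehat Q$. Ruzsa's theorem yields $r^\rho\le16^2r^{16^4}d$, which implies (6).

#### • The orbit length $b$ is a power of $p$

Suppose that a prime $r\ne p$ divides $b$. Then $r\ge17$ by $(*)$. Let $P$ be a Sylow $r$-subgroup of $O$, and put $N=N_G(P)$. The Frattini argument gives $G=ON$, so $N$ contains an involution $t$ whose image lies in $S$. The normal closure $N_1$ of $t$ in $N$ maps onto $S$ with a kernel of odd order.

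The centralizer $C_O(t)$ has odd order, so it fixes both fixed points of $t$. Its index in $O$ is therefore divisible by $b$, and $t$ does not centralize $P$.

Choose $Q\subseteq P$ minimal among the normal subgroups of $N$ that $t$ does not centralize. Every proper subgroup of $Q$ that is normal in $N$ is centralized by $N_1$. Coprime action gives $[[Q,t],t]=[Q,t]\ne1$ [26, Ch. 5]. By minimality,
$$Q=[Q,N_1]\subseteq N_1.$$
The Frattini subgroup $\Phi(Q)$ is centralized by $N_1$, and is thus central in $Q$.

We now find a small vector space $W$ over $\mathbb F_r$ on which $N_1$ acts nontrivially.

If $Q$ is abelian, $t$ inverts $[Q,t]$ and hence moves an element of order $r$. By minimality $Q$ is elementary abelian. We take $W=Q$, to which (6) applies.

If $Q$ is not abelian, the faithful representation $U|_Q$ has an irreducible constituent $\pi$ of dimension greater than 1. Let $Q_\pi$ consist of the $y\in Q$ for which $\pi(y)$ is a scalar. Equivalently, $[y,y']\in\ker\pi$ for all $y'\in Q$. This subgroup contains $\Phi(Q)$. It is $N_1$-invariant, because $N_1$ fixes every commutator in $Q$. The quotient $W=Q/Q_\pi$ is elementary abelian of order $(\dim\pi)^2\le d^2$ [27, Theorem 2.31]. The action of $N_1$ on it is nontrivial, since $Q=[Q,N_1]$.

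As $d<r^s$, both cases give
$$\dim W\le c+2s.$$

The kernel of the action on $W$ cannot map onto $S$. If it did, the image of $N_1$ in $\mathrm{GL}(W)$ would have odd order, and it would be trivial because $N_1$ is generated by involutions. The kernel therefore maps trivially to $S$, and the image has $S$ as a quotient. The fifth quoted result gives
$$\frac{8s-1}{2}\le\frac{q-1}{2}\le c+2s,$$
which is false for large $s$.

#### • The number of outcomes cannot have the resulting form

By (5) and the last step,
$$2^{4s+1}+2=p^e(p^f+1)$$
for some $e\ge0$.

If $e=0$, then $p^f=2^{4s+1}+1$ is divisible by 3, so $p=3$. Reduction modulo 8 shows that $f$ is even. Both $3^{f/2}-1$ and $3^{f/2}+1$ are then powers of 2, which forces $p^f=9$. This is too small.

If $e>0$, the right-hand side is congruent to 2 modulo $p-1$, so $p-1$ is a power of 2. By $(*)$, $p=17$ and $e=1$. Thus
$$17^{f+1}+15=2^{4s+1}.$$
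Reduction modulo 5 shows that 4 divides $f$. The left-hand side is then congruent to 32 modulo 64, while the right-hand side is divisible by 64. This contradiction proves Proposition 8. ∎

## VI. Conclusions

Minimal covariant PIC observables exist in infinitely many dimensions and fail to exist in infinitely many others. The cost of covariance is nevertheless at most logarithmic, since one dihedral orbit of $4d-4$ vectors always suffices. In dimension 4 the different requirements give three different answers: a PIC observable needs 10 outcomes in general, 11 if it has rank 1 [7,8], and 12 if it is covariant.

The closing section of [1] asks for minimal PIC observables whose operators share one spectrum, preferably of rank 1. Corollary 1 provides them for every $d=2^k+1$.

We have not classified all dimensions, and $m(d)$ itself is not known in general. For $d=2^k+2$, the only candidates left are transitive groups of even permutations in which every involution fixes exactly two outcomes. We do not know whether these can be excluded for every $k$. The smallest undecided case is $d=6$, with 18 outcomes.
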